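\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\CG}{\mathcal{CG}}
\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Distance in the curve graph via flat triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof, with an explicit constant, of
Hamenst\"adt's lower bound for distance in the curve graph along a
Teichm\"uller geodesic.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of genus $g$ with $m$ punctures and of
\emph{complexity} $\xi=3g-3+m\geq 2$. By a \emph{curve} we mean an
isotopy class of essential simple closed curves on $S$. The curves are the
vertices of the \emph{curve graph} $(\CG,d_{\CG})$, in which an edge of
length one joins any two curves with disjoint representatives. Thus two curves
are at distance at least three precisely if they \emph{fill} $S$, that is,
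if every curve intersects one of them.

Let $\mathcal{Q}^1(S)$ be the space of marked area one quadratic
differentials on $S$, with at most simple poles at the punctures. A curve is
\emph{$\delta$-wide} for $q\in\mathcal{Q}^1(S)$ if it is the core of an
embedded annulus whose boundary circles are at least $\delta$ apart in the
singular euclidean metric of $q$. By Lemma 5.1 of \cite{MM99}, we may fix
$\delta\in(0,1]$ so that every $q$ has a $\delta$-wide curve. Let
\[\Upsilon:\mathcal{Q}^1(S)\to\CG\]
be any map which selects such a curve.

If $(q_t)$ is the unit cotangent line of a Teichm\"uller geodesic, then
$t\mapsto\Upsilon(q_t)$ is an unparametrized quasi-geodesic \cite{MM99}.
Therefore sufficiently long steps along this path add up to linear progress
in $\CG$. The main theorem of Hamenst\"adt's paper \cite{H11a} says that
steps of length three are already long enough. We prove it in the following form.

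\begin{theo}
Put $\theta=16\xi\bigl(1+\log(40\xi/\delta^2)\bigr)$. Consider the unit
cotangent line $(q_t)$ of any Teichm\"uller geodesic, and times
$0=t_0<\dots<t_n=T$ which satisfy, for each $i<n$,
\begin{enumerate}
\item $t_{i+1}\geq t_i+1$,
\item $d_{\CG}(\Upsilon(q_{t_i}),\Upsilon(q_{t_{i+1}}))\geq 3$.
\end{enumerate}
Then $d_{\CG}(\Upsilon(q_0),\Upsilon(q_T))\geq n/\theta-1$.
\end{theo}

This contains the theorem of \cite{H11a}. There,
$d_{\CG}(\Upsilon(q_s),\Upsilon(q_t))\geq3$ is assumed for all
$s\leq t_i$ and $t\geq t_{i+1}$, and the lower bound is $n/\theta-\theta$
for a constant $\theta$ which is not explicit.

The proof in \cite{H11a} is the only earlier one we know. It treats the thick
part of Teichm\"uller space by a compactness argument. The thin part is handled
by induction on the complexity, using the results of Minsky and Rafi on
expanding annuli and on the restriction of a Teichm\"uller geodesic to a
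subsurface \cite{M92,R07,R14}. It concludes with the bounded geodesic
image theorem \cite{MM00} and the quasi-geodesic property quoted above.
Related distance estimates were obtained from train track splitting sequences
in Section 3 of \cite{H11b} and, with constants polynomial in $\xi$, by Baroni
\cite{B24}.

Our proof uses none of these results, nor the hyperbolicity of $\CG$. It needs
only that curves have flat geodesic representatives and that non-crossing saddle
connections extend to a triangulation. Join $\Upsilon(q_0)$ to $\Upsilon(q_T)$
by a path in $\CG$, and for each step of the path choose a triangulation
by saddle connections which contains both of its curves. Apart from a bounded
number of time intervals of bounded length per step, every edge of these
triangulations is almost horizontal or almost vertical. If both kinds occur in
one triangle, then the side which is in the minority is very short. Wide curves
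avoid very short saddle connections, so a filling pair of wide curves meets
edges of only one kind. But it must meet an almost horizontal edge of
$\Upsilon(q_0)$ and an almost vertical edge of $\Upsilon(q_T)$. Hence every
$[t_i,t_{i+1}]$ meets one of the exceptional intervals, and this bounds $n$.

Balance times, and the plan of comparing almost horizontal with almost vertical
curves along a path in $\CG$, are due to Masur and Minsky \cite{MM99}.
Tang and Webb \cite{TW15} study paths in $\CG$ through the saddle connections of
geodesic representatives, and Disarlo, Pan, Randecker and Tang \cite{DPRT20} use
slopes to control paths of disjoint saddle connections. What we add is the
majority argument for triangles and its combination with a filling pair.

\section{Saddle connections and the curve graph}

Fix the unit cotangent line $(q_t)$ of a Teichm\"uller geodesic. Let $\bar S$ be
the closed surface obtained by filling in the punctures, and let
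$\Sigma\subset\bar S$ consist of the punctures and the zeros of $q_0$. There are
at most $4g-4+m$ zeros, so
\[|\Sigma|\leq 4g-4+2m\leq 5\xi-1.\]
A \emph{saddle connection} is a straight segment which meets $\Sigma$ exactly in
its endpoints. We write $\ell_t$ for length in the metric of $q_t$. For a curve,
this means the infimum over its representatives.

The natural charts of $q_t$ are those of $q_0$ followed by the map
$(x,y)\mapsto(e^tx,e^{-t}y)$. In particular, saddle connections do not depend
on $t$. If a saddle connection $\sigma$ has horizontal length $x(\sigma)$ and
vertical length $y(\sigma)$ for $q_0$, then its slope for $q_t$ is
\[\frac{e^{-t}y(\sigma)}{e^{t}x(\sigma)}=e^{2(b(\sigma)-t)},\qquad\text{where }
b(\sigma)=\frac12\log\frac{y(\sigma)}{x(\sigma)}\in[-\infty,\infty].\]
Here and below slopes are taken in absolute value. We call $b(\sigma)$ the
\emph{balance time} of $\sigma$.

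We use three standard facts of flat geometry. For (a) and (b), including the
case of punctured surfaces, see Section 2.4 of \cite{DLR10}. For (c), see
Section 2.3 of \cite{HKK17}.

\begin{enumerate}
\item[(a)] Every curve $c$ has a geodesic representative $c^*\subset\bar S$
which is a concatenation of saddle connections. (If $c$ is the core of a flat
cylinder, we fix one boundary component of the maximal cylinder.) It is a
uniform limit of loops in $S$ homotopic to $c$. The condition for being
geodesic, that all angles are at least $\pi$, is preserved by linear maps. So the
same $c^*$ serves for all $t$, and its $q_t$-length is $\ell_t(c)$.
\item[(b)] If $c_1,c_2$ are equal or disjoint, then distinct saddle connections
in $c_1^*\cup c_2^*$ have disjoint interiors. Indeed, two geodesics in the
${\rm CAT}(0)$ completion of the universal cover which cross at a regular point
meet nowhere else, so such a crossing is an essential intersection.
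\item[(c)] Any set of saddle connections with disjoint interiors extends to a
triangulation of $\bar S$ with vertex set $\Sigma$, whose edges are saddle
connections and whose faces are euclidean triangles. By Euler's formula, it has
$3(|\Sigma|+2g-2)\leq6\xi$ edges.
\end{enumerate}

Define
\[\epsilon=\frac{\delta}{10\xi},\qquad R=\log\frac{40\xi}{\delta^2},
\qquad\text{so that}\quad 4e^{-R}=\delta\epsilon\leq\epsilon.\]
The first lemma recalls the classical length bound for a wide curve, and moves
the curve off all short saddle connections at once.

\begin{lemma}\label{wide}
If $\alpha$ is $\delta$-wide for $q_t$, then $\ell_t(\alpha)\leq1/\delta$.
Moreover, $\alpha$ has a representative in $\bar S-\Sigma$ which is disjoint
from every saddle connection $\sigma$ with $\ell_t(\sigma)\leq\epsilon$.
\end{lemma}

\begin{proof}
Let $A$ be an annulus of width at least $\delta$ with core $\alpha$. Let
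$u:A\to[0,\infty)$ be the $q_t$-distance, measured within $A$, to one of the
boundary circles. Then $u\geq\delta$ on the other circle. For $0<r<\delta$ the
compact set $u^{-1}(r)$ separates the two circles, so its length is at least
$\ell_t(\alpha)$. The coarea inequality gives
$\delta\,\ell_t(\alpha)\leq{\rm area}(A)\leq1$.

The set $u(\Sigma\cap A)$ has at most $5\xi-1$ points, so it misses some interval
$(r-\epsilon,r+\epsilon)\subset(0,\delta)$. Thus $|u-r|\geq\epsilon$ on
$\partial A\cup(\Sigma\cap A)$. Since $u^{-1}(r)$ separates the boundary circles,
its open neighborhood $\{|u-r|<\epsilon/2\}$ contains a core curve $a$ of $A$.
The function $u$ is $1$-Lipschitz along paths in $A$, so a path of length at most
$\epsilon/2$ starting on $a$ reaches neither $\partial A$ nor $\Sigma$. But every
point of a saddle connection of length at most $\epsilon$ is joined to $\Sigma$
by a path of length at most $\epsilon/2$.
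\end{proof}

The second lemma is the source of short saddle connections.

\begin{lemma}\label{triangle}
Suppose that a triangle in $\mathbb{R}^2$ of area at most one has two sides of
slope at most $\eta$, where $0<\eta\leq1/2$, and a third side of slope at least
one. Then the third side has length at most $4\sqrt\eta$. The same holds with
the two coordinate axes exchanged.
\end{lemma}

\begin{proof}
Let $(x_1,y_1),(x_2,y_2)$ be the vectors of the first two sides, with
$|x_1|\geq|x_2|$, and let $(x,y)$ be that of the third. Then
$|x|\leq|y|\leq|y_1|+|y_2|\leq2\eta|x_1|$. The area bound gives
\[2\geq|x_1y-y_1x|\geq(1-\eta)|x_1||y|\geq\frac{y^2}{4\eta}.\]
Hence $x^2+y^2\leq2y^2\leq16\eta$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $k=d_{\CG}(\Upsilon(q_0),\Upsilon(q_T))+1$. Take a geodesic in $\CG$ and
repeat its last vertex. This gives curves
\[\Upsilon(q_0)=c_0,\ c_1,\ \dots,\ c_k=\Upsilon(q_T)\]
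such that consecutive ones are equal or disjoint. By (b) and (c), for
$1\leq j\leq k$ there is a triangulation $\tau_j$ whose edges include all saddle
connections of $c_{j-1}^*$ and $c_j^*$. Let $B\subset\mathbb{R}$ consist of $0$,
$T$ and the finite balance times of the edges of $\tau_1,\dots,\tau_k$. Then
$|B|\leq6\xi k+2\leq8\xi k$.

\medskip\noindent
{\bf Claim:} For every $i<n$, the interval $[t_i,t_{i+1}]$ meets $[b-R,b+R]$ for
some $b\in B$.
\medskip

The claim implies the theorem. Indeed, by assumption (1), an interval of length
$2R$ meets at most $2R+2$ of the intervals $[t_i,t_{i+1}]$. Therefore
\[n\leq(2R+2)|B|\leq16\xi(R+1)k=\theta k.\]

Suppose that the claim fails for $I=[t_i,t_{i+1}]$. Then $I\subset[R,T-R]$, and
every edge $\sigma$ of every $\tau_j$ is of exactly one of two \emph{types}.
Either $b(\sigma)<t_i-R$ and we call $\sigma$ \emph{shallow}, or
$b(\sigma)>t_{i+1}+R$ and we call $\sigma$ \emph{steep}. For all $t\in I$, shallow
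edges have slope at most $e^{-2R}$ and steep edges have slope at least $e^{2R}$.
Call a saddle connection $\sigma$ \emph{short} if $\ell_t(\sigma)\leq\epsilon$
for all $t\in I$.

Let $K\subset\bar S-\Sigma$ be the union of the representatives of
$\Upsilon(q_{t_i})$ and $\Upsilon(q_{t_{i+1}})$ given by Lemma \ref{wide} at the
times $t_i$ and $t_{i+1}$. This compact set meets no short saddle connection.
By assumption (2) the two curves intersect, so $K$ is connected. Moreover, $K$
meets every $c_j^*$. Otherwise, by (a), some loop in $S$ homotopic to $c_j$ would
miss $K$, and the two curves would be at distance at most two. For $0\leq j\leq k$
choose a saddle connection $\sigma_j$ of $c_j^*$ which meets $K$.

\medskip\noindent
\emph{Step 1: $\sigma_0$ is shallow and $\sigma_k$ is steep.}
By (a) and Lemma \ref{wide}, we have $\ell_0(\sigma_0)\leq1/\delta$ and
$\ell_T(\sigma_k)\leq1/\delta$. If $\sigma_0$ were steep, then for all $t\in I$
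\[\ell_t(\sigma_0)\leq2e^{-t}y(\sigma_0)\leq2e^{-t}\ell_0(\sigma_0)
\leq2e^{-R}/\delta\leq\epsilon.\]
If $\sigma_k$ were shallow, then for all $t\in I$
\[\ell_t(\sigma_k)\leq2e^{t}x(\sigma_k)\leq2e^{t-T}\ell_T(\sigma_k)
\leq2e^{-R}/\delta\leq\epsilon.\]
Both are impossible, because $K$ meets no short saddle connection.

\medskip\noindent
\emph{Step 2: all edges of $\tau_j$ which meet $K$ have the same type.}
Give each triangle of $\tau_j$ the type of the majority of its three sides.
Apply Lemma \ref{triangle} with $\eta=e^{-2R}$ at each time $t\in I$. Since
$4e^{-R}\leq\epsilon$, a side whose type differs from that of its triangle is
short. Hence an edge which meets $K$ has the same type as each triangle adjacent
to it.

As $K$ contains no vertex, it follows that no point of $K$ lies both in a shallow
and in a steep closed triangle. Thus the union of the shallow triangles and the
union of the steep triangles partition $K$ into two closed sets. Since $K$ is
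connected, one of them is empty. So all triangles which meet $K$ have the same
type, and so do all edges which meet $K$.

\medskip
Both $\sigma_{j-1}$ and $\sigma_j$ are edges of $\tau_j$. By Step 2,
$\sigma_0,\dots,\sigma_k$ all have the same type, which contradicts Step 1.
This proves the claim and the theorem.
\end{proof}

The proof also applies when $\xi=1$ and $\CG$ is the Farey graph. In that case
$\bar S$ is a flat torus or the quotient of one by $\pm1$. The saddle connections
of Farey neighbors meet only at their endpoints, and this takes the place of (b)
for adjacent vertices.

\end{document}
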